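\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{remark}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\DV}{\operatorname{Div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wto}{\rightharpoonup}

\title{Global large solutions with spherical symmetry\\ for the compressible fluid model of Korteweg type}
\author{Claude}
\date{Autonomous unpublished manuscript}

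\begin{document}
\maketitle

\begin{abstract}
We study the Navier--Stokes--Korteweg system with constant viscosity and capillarity in $\R^N$, $N=2,3$. Every spherically symmetric datum of finite energy is shown to generate a global weak solution satisfying the energy inequality. The data may be arbitrarily large and may contain vacuum. The pressure need not be monotone, and the state at infinity may be spinodal. If the initial density has a positive lower bound, the solution is smooth outside a possible central cavity, and for $N=2$ it is smooth on the punctured plane for all positive times. The main tools are an effective flux inequality for the capillary stress and a conservation inequality for the fourth root of the defect of $|\nabla\rho|^2$.
\end{abstract}

\section{Introduction}
The motion of a viscous capillary fluid filling $\R^N$, $N=2,3$, is described by
\begin{equation}\label{nsk}
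\left\{\begin{aligned}
&\pd_t\rho+\dv(\rho\bu)=0&&\text{in $\R^N$ for $t>0$},\\
&\pd_t(\rho\bu)+\DV(\rho\bu\otimes\bu)-\DV(\bS(\bu)+\bK(\rho))+\nabla P(\rho)=0&&\text{in $\R^N$ for $t>0$},\\
&(\rho,\rho\bu)|_{t=0}=(\rho_0,\rho_0\bu_0)&&\text{in $\R^N$}.
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho\ge0$, which tends to a constant $\rho_*>0$ at infinity, and the velocity $\bu$. The viscous and capillary stresses are
\[
\bS(\bu)=\mu_*(\nabla\bu+\nabla\bu^{\top})+(\nu_*-\mu_*)\dv\bu\,\bI,\qquad
\bK(\rho)=\frac{\kappa_*}{2}(\Delta\rho^2-|\nabla\rho|^2)\bI-\kappa_*\nabla\rho\otimes\nabla\rho .
\]
The coefficients are constants, and for some $\gamma\ge1$ we require
\begin{equation}\label{condi}
\begin{gathered}
\mu_*>0,\quad \mu_*+\nu_*>0,\quad \kappa_*>0,\quad P\in C([0,\infty))\cap C^\infty((0,\infty)),\\
C^{-1}\rho^{\gamma-1}\le P'(\rho)\le C\rho^{\gamma-1}\quad\text{for all large $\rho$}.
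\end{gathered}
\end{equation}
Thus $P$ may decrease on bounded intervals, as it does in models of liquid--vapor transitions.

The model goes back to Korteweg \cite{K} and to Dunn and Serrin \cite{DS}. Global strong solutions near a constant state with $P'(\rho_*)>0$ were obtained by Hattori and Li \cite{HL} in Sobolev spaces and by Danchin and Desjardins \cite{DD} in critical Besov spaces. Murata and Shibata \cite{MS} obtained them in the maximal $L_p$-$L_q$ regularity class for $N\ge3$, and pointed out that their method does not reach $N=2$ or $P'(\rho_*)\le0$. Small solutions with $P'(\rho_*)=0$ are treated in \cite{CK,KT}, and Giga, Kajiwara and Tsuda \cite{GKT} proved the stability of non-constant equilibria in bounded domains and periodic cells.

The large data theory in several dimensions has mostly relied on density dependent coefficients. Weak solutions were constructed by Bresch, Desjardins and Lin \cite{BDL}, Antonelli and Spirito \cite{AS}, and J\"ungel and Philipp \cite{JP}. Strong solutions were found recently by Huang, Meng and Zhang \cite{HMZ}; see also \cite{GHMZ}. Germain and LeFloch \cite{GL} studied the one dimensional problem, and large spherically symmetric solutions are the subject of the preprint of Chen and Jiang \cite{CJ}. For constant coefficients there are conditional results on weak solutions \cite{DD,H}, and there are generalized solutions of energy-variational type \cite{EGLOS}. The global existence of weak solutions is posed as an open problem in \cite{H}, and Oschmann and Wendt \cite{OW} report in 2026 that no such result is available. We solve this problem for spherically symmetric data. Without capillarity, the corresponding results are due to Hoff \cite{Ho} and to Jiang and Zhang \cite{JZ}.

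The difficulty is that $\bK$ is quadratic in $\nabla\rho$, which the energy bounds only in $L_2$. To see what can go wrong, let $\phi$ be the $1$-periodic extension of $s(1-s)$ from $[0,1]$, and put $\rho_k=\phi(kx_1)/k$. Then $\rho_k\to0$ uniformly and $\nabla\rho_k$ is bounded, but $K_{11}(\rho_k)=-\kappa_*/2$ for every $k$. Fine oscillations can therefore leave a stress in the vacuum. We prove that a spherically symmetric flow cannot create them. If $\CD$ is the defect of $|\nabla\rho|^2$ in a sequence of approximate solutions and $r=|x|$, then $f=(r^{2N-2}\CD)^{1/4}$ satisfies
\[
\pd_tf+\pd_r(fu)\le0,
\]
where $u$ is the radial velocity, and no $f$ enters from the center. The plan of combining a flux identity with the transport of a defect comes from Lions' theory of compressible flows \cite{L}; compare also \cite{LM}. Here the capillary stress takes the place of the pressure. We also use the primitive of the momentum in the manner of Kazhikhov and Shelukhin \cite{KS}, the renormalization of DiPerna and Lions \cite{DL}, and the multiplier of Morawetz \cite{Mo}.

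We now fix the notation. Lebesgue and Sobolev spaces are written $L_q$ and $H^k$. Constants $C$ may depend on the data and on the length $T$ of the time interval. We abbreviate $\nu=\mu_*+\nu_*$ and $\kappa=\kappa_*$. A pair $(\rho,\bu)$ is spherically symmetric if $\rho=\rho(r)$ and $\bu=u(r)x/r$. We put
\[
W(\rho)=\rho\int_{\rho_*}^\rho\frac{P(s)-P(\rho_*)}{s^2}\,ds,\qquad
E(\rho,\bu)=\int_{\R^N}\Bigl(\frac12\rho|\bu|^2+W(\rho)+\frac\kappa2|\nabla\rho|^2\Bigr)dx .
\]
The function $W$ may take negative values. By \eqref{condi} it is continuous on $[0,\infty)$ and is $O(|\rho-\rho_*|^2)$ near $\rho_*$. Moreover $W(\rho)/\rho\to\infty$ as $\rho\to\infty$, and $|P|\le C(1+|W|)$.

\begin{dfn}\label{def}
A pair $(\rho,\bu)$ with $\rho\ge0$ is a \emph{global finite energy weak solution} of \eqref{nsk} if the following three conditions hold.

(1) For every $T>0$ we have $\rho-\rho_*\in L_\infty((0,T),H^1(\R^N))$, $\bu\in L_2((0,T),H^1(\R^N))$, and $\rho|\bu|^2,W(\rho)\in L_\infty((0,T),L_1(\R^N))$.

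(2) Put $\bA=\frac12|\nabla\rho|^2\bI+\nabla\rho\otimes\nabla\rho$. For all scalar $\varphi$ and vector valued $\bv$ in $C_0^\infty([0,\infty)\times\R^N)$,
\begin{gather}
\int_0^\infty\!\!\int_{\R^N}(\rho\,\pd_t\varphi+\rho\bu\cdot\nabla\varphi)\,dxdt=-\int_{\R^N}\rho_0\varphi(0)\,dx,\label{weak1}\\
\begin{aligned}
\int_0^\infty\!\!\int_{\R^N}\bigl\{\rho\bu\cdot\pd_t\bv&+(\rho\bu\otimes\bu+P(\rho)\bI-\bS(\bu)+\kappa\bA):\nabla\bv\\
&+\kappa\rho\nabla\rho\cdot\nabla\dv\bv\bigr\}\,dxdt=-\int_{\R^N}\rho_0\bu_0\cdot\bv(0)\,dx .
\end{aligned}\label{weak2}
\end{gather}

(3) For almost every $t>0$,
\begin{equation}\label{ei}
E(\rho(t),\bu(t))+\int_0^t\!\!\int_{\R^N}\bS(\bu):\nabla\bu\,dxds\le E(\rho_0,\bu_0).
\end{equation}
\end{dfn}

Our main results are the following.

\begin{thm}\label{main}
Let $N=2$ or $3$ and assume \eqref{condi}. Let $(\rho_0,\bu_0)$ be spherically symmetric with
\[
\rho_0\ge0,\qquad\rho_0-\rho_*\in H^1(\R^N),\qquad W(\rho_0)\in L_1(\R^N),\qquad\sqrt{\rho_0}\,\bu_0\in L_2(\R^N).
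\]
Then \eqref{nsk} has a spherically symmetric global finite energy weak solution. Its density is continuous on $[0,\infty)\times(\R^N\setminus\{0\})$, and $(\rho,\bu)$ is of class $C^\infty$ on the open set $\{t>0,\ x\ne0,\ \rho>0\}$.
\end{thm}

\begin{thm}\label{reg}
Assume in addition that $\inf\rho_0>0$, and let $(\rho,\bu)$ be the solution constructed in Theorem \ref{main}.

{\rm(1)} For each $t\ge0$ there is $\underline r(t)\ge0$ such that $\rho(t,x)=0$ for $0<|x|\le\underline r(t)$ and $\rho(t,x)>0$ for $|x|>\underline r(t)$.

{\rm(2)} If $N=2$, then $\underline r\equiv0$. Hence $(\rho,\bu)$ is a $C^\infty$ solution with positive density on $(0,\infty)\times(\R^2\setminus\{0\})$.
\end{thm}

\begin{remark}
(1) There is no smallness assumption, no condition on the sign of $P'(\rho_*)$, and no relation between viscosity and capillarity. The test functions in Definition \ref{def} need not vanish at the center or on the vacuum.

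(2) Symmetry is essential to the proof, and we make no claim about general data. We also do not prove uniqueness or smoothness at the center, and for $N=3$ we do not exclude that a cavity opens.
\end{remark}

\section{Global smooth solutions to an approximate problem}\label{sec2}

In this section we replace the radial weight $r^{N-1}$ by a positive one, solve the resulting problem globally, and derive estimates that survive the limit.

We first choose smooth radial data $(\rho_{0,n},u_{0,n})$ with $\rho_{0,n}>0$ and $\rho_{0,n}-\rho_*,\,u_{0,n}\in C_0^\infty((1/n,n))$ such that, as functions on $\R^N$,
\begin{equation}\label{data}
\rho_{0,n}-\rho_0\to0\ \text{in $H^1$},\quad W(\rho_{0,n})\to W(\rho_0)\ \text{in $L_1$},\quad\sqrt{\rho_{0,n}}\,u_{0,n}\to\sqrt{\rho_0}\,u_0\ \text{in $L_2$}.
\end{equation}
To get $\rho_{0,n}$, truncate $\rho_0$ from above and below, cut off the difference from $\rho_*$ near infinity and near the origin, and mollify. The cut-off at the origin is possible because a point has zero capacity. This construction keeps $\inf_n\inf\rho_{0,n}>0$ if $\inf\rho_0>0$.

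On $J_n=[0,n+1]$ let $a_n$ be smooth, positive, nondecreasing and constant near both end points, with $a_n(r)=r$ on $[1/n,n]$ and $a_n(r)\ge r$ on $[0,1/n]$. Put $A=a_n^{N-1}$ and $g=A'/A\ge0$. For functions of $r$ we write
\[
\dv f=\pd_rf+gf,\quad\Delta f=\dv\pd_rf,\quad D_t=\pd_t+u\pd_r,\quad\av f=\int_{J_n}fA\,dr,\quad\|f\|=\av{f^2}^{1/2},
\]
and we set
\begin{gather*}
m=\rho u,\qquad\sigma=\pd_r\rho,\qquad w=\dv u,\qquad H=\tfrac12\Delta\rho^2,\\
F=H-\tfrac32\sigma^2=\rho\Delta\rho-\tfrac12\sigma^2,\qquad G=\nu w+\kappa F-P(\rho).
\end{gather*}
The approximate problem is
\begin{equation}\label{app}
\left\{\begin{aligned}
&\pd_t\rho+\dv m=0,\\
&\pd_tm+\pd_r(\rho u^2-G)+g(\rho u^2+\kappa\sigma^2)=0,\\
&(\rho,u)|_{t=0}=(\rho_{0,n},u_{0,n}).
\end{aligned}\right.
\end{equation}
We require $\rho$ to be even and $u$ odd about both end points of $J_n$, so that \eqref{app} is a periodic problem after reflection. Since $\pd_rF-g\sigma^2=\rho\,\pd_r\Delta\rho$, it coincides with the radial form of \eqref{nsk} on $[1/n,n]$.

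\begin{thm}\label{thm:app}
For each $n\ge3$, problem \eqref{app} has a $C^\infty$ solution on $[0,\infty)\times J_n$ with $\rho>0$.
\end{thm}

We postpone the proof and first estimate a smooth solution with $\rho>0$ on a bounded interval $[0,T)$. The letter $I$ has two meanings below. Either $I$ is a fixed compact interval in $(0,\infty)$, $n$ is large, and constants are independent of $n$; or $I=J_n$ and constants may depend on $n$.

\subsection{Energy estimates}
The continuity equation gives
\begin{equation}\label{laws}
\pd_t\sigma^2+\dv(\sigma^2u+2\rho\sigma w)=2Fw+2g\sigma^2u,\qquad\pd_tH=\Delta(\rho\,\pd_t\rho).
\end{equation}
Combining the first identity with the momentum equation, we find for $e=\frac12\rho u^2+W(\rho)+\frac\kappa2\sigma^2$ that
\begin{equation}\label{loce}
\pd_te+\dv\bigl(eu-(G+P(\rho_*))u+\kappa\rho\sigma w\bigr)+\nu w^2=0 .
\end{equation}
To handle the negative part of $W$, let $P_0(\rho)=(\rho-\rho_*)/(\rho+\rho_*)$ and $W_0(\rho)=\rho\int_{\rho_*}^\rho P_0(s)s^{-2}ds$. Then $W_0$ is comparable to $(\rho-\rho_*)^2/(\rho+\rho_*)$. Hence $P_0^2\le CW_0$, and $W+MW_0\ge|W|+W_0$ for a large constant $M$. Since $\frac d{dt}\av{W_0}=-\av{P_0w}$, \eqref{loce} yields
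\[
\frac d{dt}\av{e+MW_0}+\frac\nu2\|w\|^2\le C\av{W_0}.
\]
By Gronwall's inequality, uniformly in $n$,
\begin{equation}\label{energy}
\sup_{t<T}\av{\rho u^2+\sigma^2+|W|+W_0}+\int_0^T\|w\|^2dt\le C.
\end{equation}
Put $\Lambda(t)=1+\|w(t)\|$. Since $A$ is nondecreasing,
\begin{equation}\label{ubd}
Au=\int_0^rAw\,ds,\qquad|u|\le(r/A)^{1/2}\|w\|.
\end{equation}
Together with the one dimensional Sobolev inequality, these give
\begin{equation}\label{loc}
\begin{gathered}
\|\rho\|_{H^1(I)}+\|m\|_{L_2(I)}\le C,\\
\|u\|_{H^1(I)}+\|m\|_{H^1(I)}+\|\pd_t\rho\|_{L_2(I)}+\|\rho u^2\|_{L_2(I)}\le C\Lambda .
\end{gathered}
\end{equation}
In particular $\rho$ is bounded in a H\"older space on $[0,T)\times I$. The Sobolev inequality on unit intervals also gives an $R_0$, independent of $n$, such that
\begin{equation}\label{far}
|\rho-\rho_*|\le\rho_*/2\qquad\text{for }R_0\le r\le n.
\end{equation}

\subsection{Higher integrability of the density gradient}
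Fix $\omega\in C_0^\infty((1,2))$ with $\omega\ge0$ and $\int\omega\,ds=1$, and define
\begin{gather*}
\xi(t,r)=\int\omega(s)\int_r^sm\,dr'ds,\qquad q(t,r)=\int\omega(s)\int_r^sg(\rho u^2+\kappa\sigma^2)\,dr'ds,\\
c(t)=\int\omega\,(G-\rho u^2)\,ds,\qquad b=P(\rho)-q+c.
\end{gather*}
Then $\pd_r\xi=-m$ and $\Delta\xi=\pd_t\rho$. Integrating the momentum equation in $r$, we get
\begin{equation}\label{flux}
\nu w+\kappa F=-D_t\xi+b=-\pd_t\xi+\rho u^2+b .
\end{equation}
By \eqref{loc}, $|\xi|+|q|\le C$ on $I$. One integration by parts in the term $H=\dv(\rho\sigma)$ gives $|c|\le C\Lambda$. Note also that $q\ge0$ for $r\le1$.

We shall use \eqref{laws} in weak form. Let $\psi(t,r)$ have compact support in the interior of $J_n$, or be even about its end points. Then
\begin{align}
\frac d{dt}\av{\sigma^2\psi}&=\av{\sigma^2\pd_t\psi}+\av{(\sigma^2u+2\rho\sigma w)\pd_r\psi}+2\av{(Fw+g\sigma^2u)\psi},\label{I1}\\
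-\frac d{dt}\av{\rho\sigma\,\pd_r\psi}&=\av{H\pd_t\psi}+\av{\rho\,\pd_t\rho\,\Delta\psi}.\label{I2}
\end{align}

\begin{lem}\label{L4}
We have
\[
\int_0^T\!\!\int_I\bigl(\sigma^4+F^2+H^2+|\pd_t\xi|^2\bigr)\,drdt\le C.
\]
\end{lem}

\begin{proof}
Let $\varphi=\zeta^4$, where $\zeta(r)\ge0$ is a cut-off function equal to $1$ on $I$ and supported in a slightly larger interval. If $I=J_n$, take $\zeta=1$. Insert $\psi=\varphi\xi$ in \eqref{I1} and \eqref{I2}. We have
\[
\pd_r\psi=\varphi'\xi-\varphi m,\qquad\Delta\psi=\varphi\,\pd_t\rho-2\varphi'm+\xi\Delta\varphi .
\]
By \eqref{loc}, it follows that $\|\pd_r\psi\|\le C$ and $\|\pd_r\psi\|_{L_\infty}+\|\Delta\psi\|\le C\Lambda$. Also, $\sigma^2u+2\rho\sigma w$ has norm at most $C\Lambda$ in $L_1(\supp\varphi)$. As $F=H-\frac32\sigma^2$, the two identities give
\[
\Bigl|\av{\varphi F\pd_t\xi}-\frac{dB}{dt}\Bigr|\le C\Lambda^2+C\Lambda\|\varphi^{1/2}F\|,\qquad B=-\av{\rho\sigma\,\pd_r\psi}-\tfrac32\av{\sigma^2\psi},
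\]
and $|B|\le C$. Multiplying \eqref{flux} by $\varphi F$, we obtain
\[
\kappa\av{\varphi F^2}+\frac{dB}{dt}\le C\Lambda^2+C\Lambda\|\varphi^{1/2}F\|.
\]
Hence $\int_0^T\av{\varphi F^2}\,dt\le C$. Next, an integration by parts shows that
\[
\av{\varphi\sigma^2F}=-\tfrac56\av{\varphi\sigma^4}+\tfrac13\av{\rho\sigma^3(2g\varphi-\varphi')}.
\]
The last term is at most $C\av{\varphi\sigma^4}^{3/4}$ in absolute value, so $\av{\varphi\sigma^4}\le C\av{\varphi F^2}+C$. The bounds for $H$ and $\pd_t\xi$ follow from $H=F+\frac32\sigma^2$ and \eqref{flux}.
\end{proof}

\subsection{Lower bounds of the density and interior regularity}
Let $y(t,r)=\int_0^r\rho A\,ds$ be the mass coordinate, so that $D_ty=0$. By \eqref{energy} and the superlinear growth of $W$, and by \eqref{far},
\begin{equation}\label{mass}
\lim_{r\to0}\limsup_{n\to\infty}\sup_{t<T}y(t,r)=0,\qquad\lim_{r\to\infty}\liminf_{n\to\infty}\inf_{t<T}y(t,r)=\infty .
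\end{equation}

\begin{lem}\label{lower}
{\rm(1)} For fixed $n$, we have $\inf\rho>0$ on $[0,T)\times J_n$.

{\rm(2)} Suppose that $\inf\rho_0>0$. Let $\eta\in C_0^\infty((0,\infty))$, or let $N=2$ and $\eta\in C_0^\infty([0,\infty))$. Then, uniformly for large $n$,
\begin{equation}\label{neg}
\sup_{t<T}\av{\eta(y)^2\rho^{-3}e^{4\xi/\nu}}\le C.
\end{equation}
\end{lem}

\begin{proof}
Write $\eta=\eta(y)$ and $\Psi=\rho^{-4}e^{4\xi/\nu}$. Since $D_t\log\rho=-w$, \eqref{flux} gives $\nu D_t\Psi=4\Psi(b-\kappa F)$. Therefore
\[
\frac\nu4\frac d{dt}\av{\eta^2\rho\Psi}=\av{\eta^2\rho\Psi b}-\kappa\av{\eta^2\rho\Psi F}.
\]
We integrate by parts, using $F=\rho\Delta\rho-\frac12\sigma^2$, $\pd_r\xi=-\rho u$ and $\pd_ry=\rho A$:
\[
-\av{\eta^2\rho\Psi F}=\Bigl\langle\rho\Psi\Bigl(-\frac32\eta^2\sigma^2-\frac4\nu\eta^2\rho^2u\sigma+2\eta\eta'A\rho^2\sigma\Bigr)\Bigr\rangle .
\]
Young's inequality now yields
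\begin{equation}\label{gron}
\frac d{dt}\av{\eta^2\rho\Psi}\le\frac4\nu\av{\eta^2\rho\Psi b}+C\av{(\eta^2u^2+\eta'^2A^2)\rho\,e^{4\xi/\nu}}.
\end{equation}

For (1), take $\eta=1$. The right-hand side is at most $C\Lambda^2(1+\av{\rho\Psi})$, so $\av{\rho^{-3}}\le C$. By \eqref{loc}, $\rho(t,r)\le\rho(t,r_0)+C|r-r_0|^{1/2}$ for any $r_0$. Together these facts bound $\rho(t,r_0)$ from below.

For (2), suppose first that $\eta\in C_0^\infty((0,\infty))$. By \eqref{mass}, $\eta(y)$ is supported in a fixed compact interval of $(0,\infty)$, and the same application of Gronwall's inequality gives \eqref{neg}.

Now let $N=2$ and $\eta\in C_0^\infty([0,\infty))$. We need bounds on $0<r\le1$. There $A\ge r$, so $|u|\le\Lambda$ by \eqref{ubd}. With $L=\log(2/r)$, \eqref{energy} and the Cauchy--Schwarz inequality give
\[
\rho\le CL^{1/2},\qquad|\xi|\le C+C\Bigl(\int_r^2\rho\,\frac{ds}{s}\Bigr)^{1/2}\le CL^{3/4}.
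\]
Hence $(1+\rho^\gamma)e^{4|\xi|/\nu}$ is bounded in $L_1((0,1))$. In particular $\av{\eta^2\rho\Psi}$ is bounded at $t=0$. Since $q\ge0$ for $r\le1$, we have $b\le C\rho^\gamma+C\Lambda$ there, and so
\[
\rho\Psi b\le C\Lambda\rho\Psi+C\rho^\gamma e^{4\xi/\nu}.
\]
The right-hand side of \eqref{gron} is again at most $C\Lambda^2(1+\av{\eta^2\rho\Psi})$, and \eqref{neg} follows.
\end{proof}

\begin{lem}\label{interior}
Let $0\le t_1<t_2\le T$, and suppose that $\rho\ge\delta>0$ on $(t_1,t_2)\times I$. Let $t_1<t_1'<t_2$, and let $I'$ be a compact subinterval of the interior of $I$, or $I'=I=J_n$. Then each derivative of $(\rho,u)$ is bounded on $(t_1',t_2)\times I'$. The bound depends on $\delta$, $t_1'-t_1$ and $I'$, and obeys our convention on $n$.
\end{lem}

\begin{proof}
The vector $V=(\sigma,u)$ solves
\begin{equation}\label{par}
\pd_tV=\begin{pmatrix}0&-\rho\\ \kappa&\nu/\rho\end{pmatrix}\pd_r^2V+\mathcal N,\qquad|\mathcal N|\le C(1+|V|)(|V|+|\pd_rV|),
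\end{equation}
where $\mathcal N$ is a smooth function of $(r,\rho,V,\pd_rV)$. The matrix has positive trace and determinant, so \eqref{par} is uniformly parabolic in the sense of Petrovskii. Its coefficients are H\"older continuous. For such systems the interior estimate
\[
\|(\pd_tV,\pd_r^2V)\|_{L_p(Q')}\le C\|(\mathcal N,V)\|_{L_p(Q)}\qquad(1<p<\infty)
\]
holds on nested backward cylinders $Q'\subset Q$, and so do the interior Schauder estimates \cite{So}.

By \eqref{loc} and Lemma \ref{L4}, $V$ is bounded in $L_\infty(L_2)\cap L_2(H^1)\subset L_6$. Thus $\mathcal N$ is bounded in $L_{3/2}$. We shrink the cylinder at each of the following steps. The $L_{3/2}$ estimate and the parabolic Sobolev imbedding bound $\pd_rV$ in $L_3$ and $V$ in every $L_p$, $p<\infty$. Then $\mathcal N$ is bounded in $L_p$ for $p<3$, so $\pd_rV$ and $\mathcal N$ are bounded in every $L_p$, $p<\infty$. One more application makes $V$ and $\pd_rV$ H\"older continuous. The Schauder estimates, together with $\pd_r\rho=\sigma$ and $\pd_t\rho=-\rho w-u\sigma$, bound all higher derivatives.
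\end{proof}

\subsection{A proof of Theorem \ref{thm:app}}
Regard $\rho$, $\sigma$ and $u$ as independent periodic unknowns. Use the second row of \eqref{par} for $u$, together with
\[
\pd_t\rho-\pd_r^2\rho=-\pd_r\sigma-\rho w-u\sigma,\qquad\pd_t\sigma=-\pd_r(\rho w+u\sigma).
\]
This is a quasilinear Petrovskii parabolic system whose principal coefficients depend only on $\rho$. For smooth data with $\rho>0$ it has a unique local smooth solution \cite[Chapter 15, \S8]{T}. The difference $\pd_r\rho-\sigma$ solves the heat equation with zero data, so it vanishes. Uniqueness preserves the parity of $\rho$ and $u$. We thus obtain a local solution of \eqref{app}.

Suppose that its life span $T$ is finite. By Lemma \ref{lower}\,(1) and Lemma \ref{interior} with $I=J_n$, the density stays away from zero and all derivatives stay bounded as $t\to T$. The solution then extends beyond $T$, which is a contradiction. \qed

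\section{Strong convergence of the density gradient}\label{sec3}

Let $(\rho_n,u_n)$ be the solutions given by Theorem \ref{thm:app}, and attach the index $n$ to all quantities formed from them. This section is devoted to the following theorem, in which $Q=[0,\infty)\times(0,\infty)$.

\begin{thm}\label{thm:strong}
Along a subsequence, $\rho_n$ converges locally uniformly on $Q$ to a function $\rho$, and $\pd_r\rho_n\to\pd_r\rho$ strongly in $L_{2,\mathrm{loc}}(Q)$.
\end{thm}

From now on $A=r^{N-1}$, $g=(N-1)/r$, and $\iint f$ means $\int_QfA\,drdt$. Convergence is understood on compact subsets of $Q$, which may meet $t=0$.

\subsection{Weak limits}
We use \eqref{loc}, Lemma \ref{L4} and the Aubin--Lions--Simon lemma \cite{Si} to extract a subsequence with the following properties.

\begin{itemize}
\item[(a)] $\rho_n\to\rho$ uniformly, $\sigma_n\wto\sigma=\pd_r\rho$ in $L_4$, $u_n\wto u$ in $L_2(H^1)$, and $w_n\wto w=\dv u$ in $L_2$.

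\item[(b)] $m_n\to m=\rho u$ strongly in $L_2(L_\infty)$, and weakly in $L_2$ uniformly in $t$. This holds because $m_n$ is bounded in $L_\infty(L_2)\cap L_2(H^1)$ and $\pd_tm_n$ in $L_2(H^{-1})$. Consequently $\xi_n\to\xi$ uniformly, while $\pd_t\xi_n\wto\pd_t\xi$ and $\rho_nu_n^2\wto\rho u^2$ in $L_2$.

\item[(c)] $\rho_n\sigma_n\to\rho\sigma$ strongly in $L_4$. Indeed, $\rho_n^2$ converges uniformly and is bounded in $L_2(H^2)$, which gives convergence in $L_2$. Moreover $\rho_n\sigma_n$ is bounded in $L_\infty(L_2)\cap L_2(H^1)\subset L_6$.

\item[(d)] $\sigma_n^2$ converges to some $\Sigma$ weakly in $L_2$ and strongly in $L_2(H^{-1})$, because $\pd_t\sigma_n^2$ is bounded in $L_1(H^{-2})$ by \eqref{laws}. Hence $\sigma_n^2u_n\to\Sigma u$ in the sense of distributions. By (c), $F_n\to\overline F:=\frac12\Delta\rho^2-\frac32\Sigma$ weakly in $L_2$ and strongly in $L_2(H^{-1})$.

\item[(e)] $b_n-P(\rho_n)$ converges weakly in $L_2(H^1)$, since $\pd_rq_n$ is bounded in $L_2$. We denote the weak limit of $b_n$ by $b$.
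\end{itemize}

By (c), $\Sigma=\sigma^2$ a.e.\ on $\{\rho>0\}$. On $\{\rho=0\}$ both $\sigma$ and $\Delta\rho^2$ vanish a.e., since the derivative of a Sobolev function vanishes a.e.\ on its zero set. Thus the \emph{defect} $\CD=\Sigma-\sigma^2\ge0$ satisfies
\begin{equation}\label{defect}
\CD=\Sigma\,1_{\{\rho=0\}},\qquad\overline F=-\tfrac32\CD\quad\text{a.e.\ on }\{\rho=0\}.
\end{equation}
Theorem \ref{thm:strong} amounts to $\CD=0$.

The bounds \eqref{energy} and \eqref{far} pass to the limit, with $\Sigma$ in place of $\sigma^2$. So does \eqref{ubd}, because the integral of $A_nw_n$ over $(0,\varepsilon)$ is $O(\varepsilon^{N/2}\|w_n\|)$ for $1/n<\varepsilon$. Hence $\bu=ux/r$ is the radial gradient field whose divergence is $w\in L_2(\R^N)$, and
\begin{equation}\label{uprop}
|u|\le r^{1-N/2}\|w\|,\qquad\|\nabla\bu\|_{L_2}=\|\dv\bu\|_{L_2},\qquad\DV\bS(\bu)=\nu\nabla\dv\bu .
\end{equation}
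Here $\|w\|$ is the norm with weight $r^{N-1}$ on $(0,\infty)$. It follows from these bounds that $(\rho,\bu)$ satisfies condition (1) of Definition \ref{def}. We next show that the limit equations hold across the center.

\begin{lem}\label{center}
The pair $(\rho,\bu)$ satisfies \eqref{weak1}. It satisfies \eqref{weak2} with $\bA$ replaced by
\[
\overline\bA=\Sigma\Bigl(\frac12\bI+\frac{x\otimes x}{r^2}\Bigr).
\]
Moreover, for every $T>0$,
\begin{equation}\label{mor}
\int_0^T\!\!\int_0^1\Sigma\,r\,drdt<\infty .
\end{equation}
\end{lem}

\begin{proof}
After averaging over the orthogonal group, we may assume that $\varphi$ is radial and that $\bv=v(t,r)x/r$. In particular $|\bv|\le Cr$. If the test functions vanish near $x=0$, the identities follow from \eqref{app}, \eqref{data} and (a)--(d).

In general we multiply the test functions by $\zeta_\varepsilon=\zeta(r/\varepsilon)$, where $\zeta$ is smooth and nondecreasing, $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. Let $U_\varepsilon=\{\varepsilon<|x|<2\varepsilon\}$. In \eqref{weak1} the error is bounded by $C\int_0^T\!\int_{U_\varepsilon}\rho|u|/r$. This tends to zero, because $|u|/r\le|\nabla\bu|$ and $\rho$ is locally square integrable.

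In \eqref{weak2}, $\nabla(\zeta_\varepsilon\bv)$ is bounded and the stresses are locally integrable. Dominated convergence therefore applies, except to an error bounded by
\[
\frac C\varepsilon\int_0^T\!\!\int_{U_\varepsilon}\rho|\nabla\rho|\,dxdt .
\]
For $N=3$ this tends to zero by Hardy's inequality. For $N=2$ we have $\rho\le C|\log r|^{1/2}$ near the origin. With $\varepsilon=2^{-j}$, the error is then at most $C(j\beta_j)^{1/2}$, where $\beta_j=\int_0^T\!\int_{U_\varepsilon}|\nabla\rho|^2$. Since $\sum_j\beta_j<\infty$, we have $\liminf j\beta_j=0$. This proves both identities.

For $N=2$, \eqref{mor} is part of the energy bound. For $N=3$, put $r_\varepsilon=(r^2+\varepsilon^2)^{1/2}$ and take $\bv=\tau(t)\zeta_0(r)\nabla r_\varepsilon$. Here $\tau$ and $\zeta_0$ are nonnegative cut-off functions, equal to $1$ on $[0,T]$ and on $[0,1]$ respectively. We have
\[
\nabla^2r_\varepsilon\ge0,\qquad\frac2{r_\varepsilon}\le\Delta r_\varepsilon\le\frac3r,\qquad-\Delta^2r_\varepsilon=15\varepsilon^4r_\varepsilon^{-7}\ge0 .
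\]
Write the last term on the left of \eqref{weak2} as $-\frac\kappa2\rho^2\Delta\dv\bv$, and the viscous term as $-\nu w\dv\bv$. The terms with $\pd_t\bv$ and $\bv(0)$, and all integrals over $r\ge1$, are bounded uniformly in $\varepsilon$. On $r\le1$ we have
\[
\rho\bu\otimes\bu:\nabla\bv\ge0,\qquad-\rho^2\Delta\dv\bv\ge0,\qquad\overline\bA:\nabla\bv\ge\tau\Sigma/r_\varepsilon,
\]
and $(P-\nu w)\dv\bv\ge-C(1+|w|)/r$. The last function is integrable, since $1/r\in L_{2,\mathrm{loc}}(\R^3)$. Letting $\varepsilon\to0$ gives \eqref{mor}.
\end{proof}

\subsection{The defect on the vacuum}
The source $F_nw_n$ in \eqref{laws} is a product of two weakly convergent sequences. The next lemma shows that near the vacuum its limit has the favorable sign.

\begin{lem}\label{key}
For each compact $K\subset Q$ there is $C_K$ such that every continuous $\varphi\ge0$ supported in $K$ satisfies
\[
\limsup_{n\to\infty}\iint\varphi F_nw_n\le\iint\varphi\overline Fw+C_K\|\varphi\|_{L_\infty}\max_{\supp\varphi}\rho^{1/2}.
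\]
\end{lem}

\begin{proof}
The sequence $F_nw_n$ is bounded in $L_{1,\mathrm{loc}}$ and $\rho$ is continuous. After enlarging $K$ we may therefore assume that $\varphi$ is smooth. Put $\theta=\|\varphi\|_{L_\infty}\max_{\supp\varphi}\rho^{1/2}$. Subtract from \eqref{flux} its weak limit and multiply by $\varphi F_n$:
\begin{align*}
\nu\iint\varphi F_n(w_n-w)={}&-\kappa\iint\varphi F_n(F_n-\overline F)+\iint\varphi F_n(b_n-b)\\
&+\iint\varphi F_n(\rho_nu_n^2-\rho u^2)-\iint\varphi F_n\,\pd_t(\xi_n-\xi)=:\sum_{k=1}^4I_n^k .
\end{align*}
Weak lower semicontinuity gives $\limsup I_n^1\le0$. By (a), (d) and (e), $I_n^2\to0$. Since $\rho_nu_n^2$ is bounded in $L_\infty(L_1)$ and $u_n$ in $L_2(L_\infty)$,
\[
\|\rho_nu_n^2\|_{L_2(\supp\varphi)}\le C\max_{\supp\varphi}\rho_n^{1/2}.
\]
The same holds for the limit, so $\limsup|I_n^3|\le C\theta$.

For $I_n^4$, put $\psi_n=\varphi(\xi_n-\xi)$. By (b) and \eqref{data},
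\begin{gather*}
\psi_n\to0\quad\text{and}\quad\pd_t\psi_n-\varphi\,\pd_t(\xi_n-\xi)\to0\quad\text{uniformly},\\
\pd_r\psi_n\to0\ \text{in $L_2(L_\infty)$},\qquad\pd_r\psi_n|_{t=0}\to0\ \text{in $L_2$},\qquad\Delta\psi_n-\varphi\,\pd_t(\rho_n-\rho)\to0\ \text{in $L_2$}.
\end{gather*}
The functions $\pd_t\psi_n$, $\pd_r\psi_n$ and $\Delta\psi_n$ belong to $L_2$, and $(\rho_n,u_n)$ is smooth. We may thus use $\psi_n$ in \eqref{I1} and \eqref{I2} and integrate in time. In \eqref{I1}, the coefficient of $\pd_r\psi_n$ is bounded in $L_2(L_1)$ and that of $\psi_n$ in $L_1$. Hence
\[
\iint\sigma_n^2\,\pd_t\psi_n\to0 .
\]
From \eqref{I2} we obtain
\[
\iint H_n\,\pd_t\psi_n=-\iint\varphi\,\rho_n\,\pd_t\rho_n\,\pd_t(\rho_n-\rho)+o(1).
\]
Since $\pd_t\rho_n$ is bounded in $L_2$ and $F_n=H_n-\frac32\sigma_n^2$, we conclude that $\limsup|I_n^4|\le C\theta$. Finally $F_nw\wto\overline Fw$, and the lemma follows.
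\end{proof}

\begin{lem}\label{transport}
Extend $\CD$ and $u$ by zero to $t<0$, and put $f=(A^2\CD)^{1/4}$. Then
\begin{equation}\label{ftr}
\pd_tf+\pd_r(fu)\le0\qquad\text{in the sense of distributions on }\R\times(0,\infty).
\end{equation}
\end{lem}

\begin{proof}
Let $\chi$ be smooth with $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Put $\chi_n=\chi(\rho_n/\delta)$. By \eqref{laws} and $D_t\rho_n=-\rho_nw_n$,
\[
\pd_t(\chi_n\sigma_n^2)+\dv\bigl(\chi_n\sigma_n^2u_n+2\chi_n\rho_n\sigma_nw_n\bigr)
=2\chi_n(F_nw_n+g\sigma_n^2u_n)+\frac{\rho_n}{\delta}\chi'\Bigl(\frac{\rho_n}\delta\Bigr)\sigma_n^2w_n .
\]
Test this identity with $0\le\varphi\in C_0^\infty(Q)$, and let $n\to\infty$. The factor $\chi_n$ converges uniformly to $\chi_\delta=\chi(\rho/\delta)$. By (c), the coefficients of $w_n$ in the flux and in the last term converge strongly in $L_2$. Using (d), \eqref{data} and Lemma \ref{key} for $\varphi\chi_\delta$, we get
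\begin{align*}
-\iint\chi_\delta\Sigma\,(\pd_t\varphi+u\pd_r\varphi+2gu\varphi)\le{}&2\iint\varphi\chi_\delta\overline Fw+C\delta^{1/2}+\int_0^\infty\chi\Bigl(\frac{\rho_0}\delta\Bigr)|\pd_r\rho_0|^2\varphi(0)A\,dr\\
&+\iint\Bigl(2\chi_\delta\rho\sigma\,\pd_r\varphi+\frac\rho\delta\chi'\Bigl(\frac\rho\delta\Bigr)\sigma^2\varphi\Bigr)w .
\end{align*}
Now let $\delta\to0$. The last two integrals tend to zero by dominated convergence, because $\pd_r\rho_0=0$ a.e.\ on $\{\rho_0=0\}$ and $\sigma^2w\in L_{1,\mathrm{loc}}$. By \eqref{defect},
\[
\pd_t\CD+\dv(\CD u)\le-3\CD w+2g\CD u\qquad\text{on }\R\times(0,\infty).
\]
For $Z=A^2\CD$ this reads
\begin{equation}\label{Z}
\pd_tZ+\pd_r(Zu)+3Z\pd_ru\le0 .
\end{equation}

Locally, $Z\in L_2$ and $u\in L_2(H^1)$. Let $Z^\varepsilon$ be the mollification of $Z$ in $r$. The commutator lemma \cite[Lemma II.1]{DL} states that $\pd_r(Z^\varepsilon u)-\pd_r(Zu)^\varepsilon\to0$ in $L_{1,\mathrm{loc}}$. Hence
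\[
\pd_tZ^\varepsilon\le-u\pd_rZ^\varepsilon-4Z^\varepsilon\pd_ru+R_\varepsilon,\qquad R_\varepsilon\to0\ \text{in }L_{1,\mathrm{loc}} .
\]
The right-hand side is locally integrable. A further mollification in $t$ justifies multiplication by $\beta'(Z^\varepsilon)$, where $\beta(z)=(z+\lambda)^{1/4}-\lambda^{1/4}$ and $\lambda>0$. Letting $\varepsilon\to0$, we find
\[
\pd_t\beta(Z)+\pd_r(\beta(Z)u)+\bigl(4Z\beta'(Z)-\beta(Z)\bigr)\pd_ru\le0 .
\]
Both $\beta(Z)$ and $4Z\beta'(Z)$ are bounded by $Z^{1/4}$ and converge to it as $\lambda\to0$. This proves \eqref{ftr}.
\end{proof}

\subsection{A proof of Theorem \ref{thm:strong}}
Fix $T>0$. By \eqref{far} and \eqref{defect}, $f=0$ for $r\ge R_0$ and $t<T$. We may therefore test \eqref{ftr} with the function $\zeta_\varepsilon$ from the proof of Lemma \ref{center}. Using \eqref{uprop}, we have for a.e.\ $t<T$
\[
\int_{2\varepsilon}^\infty f(t)\,dr\le\frac C\varepsilon\int_0^T\!\!\int_\varepsilon^{2\varepsilon}f|u|\,drds\le C\varepsilon^{-N/2}\int_0^T\|w\|\int_\varepsilon^{2\varepsilon}f\,drds .
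\]
Since $f=r^{(2N-3)/4}(r\CD)^{1/4}$, H\"older's inequality gives
\[
\int_\varepsilon^{2\varepsilon}f\,dr\le C\varepsilon^{N/2}\Bigl(\int_\varepsilon^{2\varepsilon}\CD\,r\,dr\Bigr)^{1/4}.
\]
The powers of $\varepsilon$ cancel, and $\|w\|\in L_2((0,T))$. Thus
\[
\int_{2\varepsilon}^\infty f(t)\,dr\le C\Bigl(\int_0^T\!\!\int_\varepsilon^{2\varepsilon}\CD\,r\,drds\Bigr)^{1/4}.
\]
By \eqref{mor}, the right-hand side tends to zero as $\varepsilon\to0$. Hence $\CD=0$, that is, $\sigma_n^2\wto\sigma^2$. Together with $\sigma_n\wto\sigma$, this gives the strong convergence in $L_{2,\mathrm{loc}}(Q)$. \qed

\section{Global existence for \eqref{nsk} with large initial data}

In this section $(\rho,\bu)$ is the limit obtained in Section \ref{sec3}.

\subsection{A proof of Theorem \ref{main}}
Condition (1) of Definition \ref{def} was verified after \eqref{uprop}. By Theorem \ref{thm:strong} we have $\Sigma=|\nabla\rho|^2$, so $\overline\bA=\bA$, and Lemma \ref{center} gives condition (2).

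Since $W$ may be negative, the energy inequality must be localized before passing to the limit. Let $\zeta^R=1-\zeta(r/R)$ with $R_0\le R\le n/2$, and multiply \eqref{loce} by $\zeta^R$. The flux is integrated over $R\le r\le2R$. In this region, \eqref{energy}, \eqref{ubd} and \eqref{far} give
\[
|u_n|\le\Lambda_n,\qquad\rho_n\le C,\qquad\|u_n\|+\|P(\rho_n)-P(\rho_*)\|\le C,\qquad\|\pd_ru_n\|\le C\Lambda_n,
\]
with the norms taken over that region. The only flux term containing $\pd_r^2\rho_n$ is
\[
\av{H_nu_n\,\pd_r\zeta^R}=-\av{\rho_n\sigma_n\,\pd_r(u_n\pd_r\zeta^R)}.
\]
Every flux term is therefore at most $C\Lambda_n/R$ in absolute value, and for $t<T$,
\[
\av{\zeta^Re_n(t)}+\nu\int_0^t\av{\zeta^Rw_n^2}\,ds\le\av{\zeta^Re_n(0)}+\frac CR .
\]
Let $n\to\infty$. The right-hand side converges by \eqref{data}. On the left, the contribution of $r<\varepsilon$ is at least $-C\varepsilon^N$ for large $n$, because $W$ is bounded below. On $r\ge\varepsilon$ we use the uniform convergence of $\rho_n$ and the weak convergence of $\sigma_n(t)$, $m_n(t)$ and $w_n$. The kinetic energy is lower semicontinuous because $\rho_nu_n^2\ge2m_n\phi-\rho_n\phi^2$ for every test function $\phi$. We then let $\varepsilon\to0$ and $R\to\infty$. By \eqref{uprop}, $\int\bS(\bu):\nabla\bu\,dx=\nu\int(\dv\bu)^2dx$, and we obtain \eqref{ei}.

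The density is continuous for $x\ne0$ by (a). If $t>0$, $r>0$ and $\rho(t,r)>0$, then $\rho_n$ has a uniform positive lower bound near $(t,r)$ for large $n$. Lemma \ref{interior} bounds all derivatives of $(\rho_n,u_n)$ on a smaller neighborhood, so the limit is smooth there. \qed

\subsection{A proof of Theorem \ref{reg}}
By \eqref{mass} and (a), the mass coordinates $y_n$ converge locally uniformly to $y(t,r)=\int_0^r\rho\,s^{N-1}ds$. Define
\[
\underline r(t)=\sup\{r\ge0\mid y(t,r)=0\}.
\]
This number is finite by \eqref{far}, and $\rho(t,r)=0$ for $0<r\le\underline r(t)$.

Let $r_0>\underline r(t)$, so that $y(t,r_0)>0$. Choose $\eta\in C_0^\infty((0,\infty))$ equal to $1$ near $y(t,r_0)$. Since $\xi_n$ is locally bounded, \eqref{neg} and Fatou's lemma show that $\rho(t,\cdot)^{-3}$ is integrable near $r_0$. If $\rho(t,r_0)$ were zero, then $\rho(t,r)\le C|r-r_0|^{1/2}$ near $r_0$, which contradicts this integrability. This proves (1).

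If $N=2$, Lemma \ref{lower} allows $\eta=1$ near $y=0$. The same argument then applies to every $r_0>0$, so $\underline r\equiv0$. The smoothness asserted in (2) follows from Theorem \ref{main}. \qed

\end{document}
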